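\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\trdeg}{trdeg}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\text{\'et}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Sums of symbols and canonical dimension}
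\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the canonical $p$-dimension of the generic product of a mod $p$ symbol of degree $n$ and a sum of $m$ symbols of degree $2$. It equals $p^n(p^m-1)+m(p^n-1)$, in every characteristic different from $p$. This formula has as its two extreme cases the known values for Severi--Brauer varieties and for Rost's norm varieties. We also describe the splitting fields of such classes, and so obtain a description of the Rost kernel of a tensor product of symbol algebras that remains valid where Suslin's conjectural description fails.
\end{abstract}

\maketitle

\section{Introduction}

Canonical dimension counts the parameters that must be adjoined to a field in order to trivialize a given object in a generic way. It was defined in \cite{BR} and \cite{KM:cd}, and \cite{K:ICM} is a survey. For a class in Galois cohomology mod $p$, the canonical $p$-dimension is known in two main cases. For a Brauer class of index $p^m$ it is $p^m-1$ by Karpenko's theorem \cite{K:inv}, which underlies the calculation of the essential dimension of finite $p$-groups \cite{KM:ed} and of spinor groups \cite{BRV}. For a nonzero symbol of degree $n+2$ in characteristic zero it is $p^{n+1}-1$, the dimension of Rost's norm variety, see \cite{SJ} and \cite{KM:norm}.

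Much less is available for classes of degree at least 3 that are not symbols, for lack of a substitute for the Severi--Brauer variety, cf.~\cite[\S2]{Krashen}. The only values we know of in the literature are for the few classes whose vanishing amounts to the splitting of a quadratic form or of a torsor under a group of small rank. The purpose of this paper is to find the exact value for a family containing classes of every degree at least 3 and with arbitrarily many terms.

\subsection*{Canonical $p$-dimension}
Fix a prime $p$. All fields are assumed to have characteristic different from $p$ and to contain a primitive $p$-th root of unity $\zeta$. We write $H^r(F)$ for $K^M_r(F)/p$, which we identify with $H^r(F,\Z/p)$ by the norm residue theorem \cite{V:BK}. A \emph{prime-to-$p$ extension} is a finite extension of degree not divisible by $p$.

Let $\alpha\in H^r(K)$. The \emph{canonical $p$-dimension} $\cdim_p(\alpha)$ is the least $N$ with the following property: for each extension $F/K$ with $\alpha_F=0$, there are a prime-to-$p$ extension $F'/F$ and a field $K\subseteq E\subseteq F'$ such that $\alpha_E=0$ and $\trdeg_K E\le N$. For $n,m\ge1$, we consider classes
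\begin{equation}\label{alpha}
\alpha=\{x_1,\dots,x_n\}\cdot\sum_{j=1}^m\{a_j,b_j\}\quad\in H^{n+2}(K)
\end{equation}
and we put
\[
N:=p^n(p^m-1)+m(p^n-1).
\]

\begin{thm}\label{MT}
Every class $\alpha$ as in \eqref{alpha} has $\cdim_p(\alpha)\le N$. Equality holds if the $x_i$, $a_j$, $b_j$ are independent indeterminates over a field $k$ and $K$ is the field they generate over $k$.
\end{thm}

For $m=1$ we have $N=p^{n+1}-1$, and setting $n=0$ in the formula gives $p^m-1$. Neither of the two earlier calculations is used directly in the proof, although the norm residue theorem is.

\subsection*{Values for small $n$ and $m$}
Table \ref{values} lists some values of $N$. For $n=1$, the numbers 3, 8, and 17 are also the canonical 2-dimensions of $G_2$, $\Spin_{12}$, and simply connected $E_7$, and the numbers 8 and 28 are the canonical 3-dimensions of $F_4$ and $E_8$, see \cite{KM:cd} and \cite{Z}.

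\begin{table}[ht]
\[
\begin{array}{cc|rrrrrr}
p&n&m=1&2&3&4&5&6\\ \hline
2&1&3&8&17&34&67&132\\
2&2&7&18&37&72&139&270\\
3&1&8&28&84&248&736&2196\\
3&2&26&88&258&752&2218&6600
\end{array}
\]
\caption{Canonical $p$-dimension of the generic class \eqref{alpha}.}\label{values}
\end{table}

\subsection*{Splitting fields and reduced norms}
The upper bound in Theorem \ref{MT} is part of the next statement, according to which $\alpha$ can only vanish term by term, once the terms are chosen properly. No additional terms are needed.

\begin{thm}\label{split}
Let $\alpha$ be as in \eqref{alpha} and suppose $\alpha_F=0$. There are a prime-to-$p$ extension $F'/F$, a field $K\subseteq E\subseteq F'$ with $\trdeg_KE\le N$, and elements $c_j,d_j\in E^\times$ such that, in $H^{n+1}(E)$,
\begin{equation}\label{rels}
\begin{gathered}
\{x_1,\dots,x_{n-1}\}\sum_{j=1}^m\{a_j,b_j\}=\{x_1,\dots,x_{n-1}\}\sum_{j=1}^m\{c_j,d_j\}\quad\text{and}\\
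\{x_1,\dots,x_n,d_j\}=0\quad\text{for $1\le j\le m$.}
\end{gathered}
\end{equation}
In particular, $\alpha_E=0$.
\end{thm}

The \emph{Rost kernel} of a central simple $F$-algebra $A$ of exponent $p$ is the group of $x\in F^\times$ such that $\{x\}\cdot[A]=0$. Suslin conjectured in \cite[24.6]{Suslin} that it is generated by $p$-th powers and reduced norms from $A$. This is true in degree $p$ \cite[Th.~12.2]{MS} and for biquaternion algebras. It is false for products of three quaternion algebras and for products of two symbol algebras of odd degree $p$; see \cite{KLST}, \cite{M:SB}, and the account in \cite[\S1]{HW:Rost}. Taking $n=1$ in Theorem \ref{split} gives a description for any number of factors.

\begin{cor}\label{kernel}
Let $A$ be a tensor product of $m$ symbol algebras of degree $p$ over $F$. An element $x\in F^\times$ is in the Rost kernel of $A$ if and only if, over some prime-to-$p$ extension of $F$, $A$ is isomorphic to a tensor product of $m$ symbol algebras of degree $p$, each having $x$ as a reduced norm.
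\end{cor}

We do not know whether the prime-to-$p$ extensions in these statements can be avoided.

The proofs take place on a variant of the tower of projective bundles in Rost's chain lemma \cite{HW}. We evaluate intersection numbers on it by divided differences in the style of Demazure \cite{Dem} and Kac--Peterson \cite{KP}, for the group $\Sp_{2m}(\Fp)$. The use of Milnor operations to convert the vanishing of a class into an algebraic cycle comes from the treatment of a single symbol by Voevodsky \cite{V:BK} and Rost \cite{Rost}. The lower bound follows the pattern of \cite{K:inv}, in that we compare a correspondence with its transpose.

\subsection*{Notation}
We abbreviate $x:=x_n$ and $s:=\{x_1,\dots,x_{n-1}\}$, so $s=1$ if $n=1$, and we put
\[
\nu:=s\cdot\{a_1,b_1,\dots,a_m,b_m\}.
\]
We write $\Ch$ for Chow groups mod $p$ and usually omit pullbacks from the notation. Suppose $U$ is open in a projective variety $X$ and all closed points of $X\setminus U$ have degree divisible by $p$. Then the degree map on $\Ch_0(X)$ factors through a map $\deg\colon\Ch_0(U)\to\Fp$.

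A valuation on $F$ with residue field $\kappa$ and value group $\Gamma$ gives a ring homomorphism $H^*(F)\to\bigwedge^*(\Gamma/p)$. It also gives a (non-canonical) ring homomorphism $H^*(F)\to H^*(\kappa)$ that sends units to their residues, called \emph{specialization}. The valuation extends to any prime-to-$p$ extension of $F$ in such a way that the ramification index and the residue degree are prime to $p$. Finally, an \'etale cohomology class mod $p$ on a smooth irreducible variety that vanishes at the generic point vanishes at every point \cite{BO}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divided differences}\label{dd.sec}

View polynomials over $\Fp$ as functions on a vector space over $\overline{\mathbb{F}}_p$; ``rational'' will mean defined over $\Fp$. A \emph{transvection} $T$ acts on polynomials by $(Tf)(y)=f(y+v(y)\la)$, where $\la$ is a nonzero rational vector and $v$ is a nonzero rational linear form with $v(\la)=0$. Put $\Delta_Tf:=(Tf-f)/v$. On the hyperplane $v=0$, this is the derivative of $f$ in the direction $\la$.

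We use two groups $G$, each with a standard set of generators that we call the \emph{elementary} transvections.
\begin{enumerate}
\item[(A)] $G=\SL_r(\Fp)$ acts on $\Fp[u_1,\dots,u_r]$. The elementary transvections add $v=u_j$ to $u_i$, for $i\ne j$.
\item[(C)] $G=\Sp_{2r}(\Fp)$ acts on $\Fp[c_1,d_1,\dots,c_r,d_r]$, preserving $\sum c_j\wedge d_j$. The elementary transvections add $v=d_i$ to $c_i$, or add $v=c_i$ to $d_i$, or add $v=d_i+d_j$ to both $c_i$ and $c_j$, for $i\ne j$.
\end{enumerate}
A \emph{word} is a composition of operators $T$ and $\Delta_T$ with $T$ elementary. We say that a homogeneous polynomial $f$ is \emph{visible} if some word sends it to a nonzero constant. Each transvection $T\in G$ is conjugate to a power of an elementary one, so $\Delta_T$ is a linear combination of words. Consequently, if $\Delta_Tf$ is visible, then so is $f$.

The Moore determinant $M(u_1,\dots,u_r):=\det(u_j^{p^{i-1}})_{1\le i,j\le r}$ is the product of the nonzero linear forms, taken up to scalars. Define
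\[
A_r:=\bigl(M(u_1,\dots,u_r)/u_1\bigr)^{p-1}\quad\text{and}\quad
C_r:=\Bigl(\det\bigl(c_j^{p^i}-c_jd_j^{p^i-1}\bigr)_{1\le i,j\le r}\Bigr)^{p-1}.
\]
These have degrees $p^r-p$ and $p^{r+1}-p$ respectively.

\begin{prop}\label{visible}
For all $r\ge1$, $A_r$ is visible in case {\rm(A)} and $C_r$ is visible in case {\rm(C)}.
\end{prop}

In the proof, let $\Sigma$ be the set of rational hyperplanes in case (A) and the set of rational Lagrangian subspaces in case (C). Write $\ell$ for the dimension of these subspaces, and assume $\ell\ge1$. The group $G$ is transitive on $\Sigma$, and the stabilizer of $\Lambda\in\Sigma$ induces all of $\GL_\ell(\Fp)$ on $\Lambda$. Moreover, each nonzero rational $\la\in\Lambda$ is the direction of a transvection in $G$ whose linear form $v$ vanishes on $\Lambda$.

\begin{lem}\label{small}
Let $f$ be a homogeneous polynomial that is nonzero on some member of $\Sigma$. Suppose that $\deg f<p^{\ell+1}-p^\ell$, or that $\deg f=p^{\ell+1}-p^\ell$ and $f$ vanishes on some member of $\Sigma$. Then $f$ is visible.
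\end{lem}

\begin{proof}
We use induction on $\deg f$, the case of degree 0 being clear. If some $\Delta_Tf$ is nonzero on some member of $\Sigma$, we are done by induction, so suppose not. Then the restriction of $f$ to the union of the members of $\Sigma$ is $G$-invariant. It follows that for every $\Lambda\in\Sigma$ the polynomial $f|_\Lambda$ is nonzero and $\GL_\ell(\Fp)$-invariant. All of its derivatives vanish, so it is the $p$-th power of an invariant. By Dickson \cite{Dickson}, nonconstant invariants of $\GL_\ell(\Fp)$ have degree at least $p^\ell-p^{\ell-1}$, whence $\deg f\ge p^{\ell+1}-p^\ell$. This contradicts both alternatives in the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{visible}]
We use induction, starting from $A_1=1$ and $C_0=1$. Let $P$ be a word sending $A_{r-1}$, respectively $C_{r-1}$, to a nonzero constant. It is also a word for the larger group, and it commutes with multiplication by the variables of index $r$. The polynomial $f:=P(A_r)$, respectively $f:=P(C_r)$, has degree $p^{\ell+1}-p^\ell$, and it suffices to check that Lemma \ref{small} applies to it.

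In case (A), the coefficient of $u_r^{p^r-p^{r-1}}$ in $A_r$ is $A_{r-1}$. So $f$ is nonzero on the $u_r$-axis, which lies in the hyperplane $u_1=0$. As $u_r$ divides $A_r$, it divides $f$, so $f$ vanishes on the hyperplane $u_r=0$.

In case (C), the coefficient of $c_r^{p^{r+1}-p^r}$ in $C_r$ is $C_{r-1}$. So $f$ is nonzero on the $c_r$-axis, which lies in the Lagrangian $d_1=\dots=d_r=0$. The polynomials
\[
\sum_jd_j\bigl(c_j^{p^i}-c_jd_j^{p^i-1}\bigr)\quad\text{for $1\le i\le r$}
\]
are $G$-invariant and vanish on every member of $\Sigma$. The ideal they generate is therefore stable under $P$, and it contains $d_rC_r$ by Cramer's rule. Hence it contains $d_rf$, and $f$ vanishes on the Lagrangian $c_1=\dots=c_r=0$.
\end{proof}

We will also need the polynomial
\[
\Phi(t):=\prod_{u\in\Fp u_1+\dots+\Fp u_n}(t-u)=t^{p^n}+\sum_{l<n}\phi_l\,t^{p^l}.
\]
Its coefficients $\phi_l$ are $\GL_n(\Fp)$-invariant, and $\phi_0=\pm M(u_1,\dots,u_n)^{p-1}$. Dividing the equation $\Phi(u_1)=0$ by $u_1^p$ gives
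\begin{equation}\label{An}
\pm A_n=u_1^{p^n-p}+\sum_{0<l<n}\phi_l\,u_1^{p^l-p}.
\end{equation}

For $1\le i\le m$, let $M_i(u_1,\dots,u_n,t)$ be the determinant of size $n+1$ whose rows consist of the variables raised to the powers $1,p,\dots,p^{n-1}$ and $p^{n-1+i}$. It is $\Fp$-multilinear and alternating, of degree
\[
n_i:=\frac{p^n-1}{p-1}+p^{n-1+i},\quad\text{and we note that}\quad(p-1)\sum_{i=1}^mn_i=N.
\]
We have $M_i=M(u_1,\dots,u_n)\,R_i$, where $R_i$ is $t^{p^{n-1+i}}$ plus terms of degree less than $p^n$ in $t$, and has $\GL_n(\Fp)$-invariant coefficients. As $\Phi$ divides $R_i$, the difference $t^{p^{n-1+i}}-R_i$ is the remainder of $t^{p^{n-1+i}}$ modulo $\Phi$. Put $q:=p^{n-1}$. When $u_2=\dots=u_n=0$, we find
\begin{equation}\label{Ri}
\Phi(t)=(t^p-u_1^{p-1}t)^q\quad\text{and}\quad R_i=(t^{p^i}-tu_1^{p^i-1})^q.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
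\section{Towers of projective bundles}\label{tower.sec}

We follow the language of \cite[\S1]{HW}. A \emph{form} $f$ on a smooth irreducible variety $Y$ is a line bundle $\cL$ with a nonzero map $\cL^{\otimes p}\to\cO_Y$. Put $\bar f:=-c_1(\cL)\in\Ch^1(Y)$. Forms can be multiplied, and $\overline{fg}=\bar f+\bar g$. A nonzero scalar $f$ is a form with $\bar f=0$. At a point where it does not vanish, a form has a value that is well defined up to $p$-th powers, so it may be used as an entry of a symbol.

The sheaf $\cA(f):=\bigoplus_{i=0}^{p-1}\cL^{\otimes i}$ is an algebra, locally $\cO_Y[f^{1/p}]$. Let $\pi\colon\PP(f)\to Y$ be the bundle of lines in $\cA(f)$. The norm of $\cA(f)$ restricts to a form $z$ on the tautological line bundle, which we call the \emph{norm form}. Consider a point of $\PP(f)$ where $f$ does not vanish. If $z$ does not vanish there, then $\{f,z\}=0$; if $z$ does vanish, then $f$ is a $p$-th power in the residue field. By the projective bundle theorem,
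\begin{equation}\label{pbt}
\bar z^{\,p}=\bar f^{\,p-1}\bar z,\qquad\pi_*(\bar z^{\,p-1})=1,\qquad\text{and}\qquad\pi_*(\bar z^{\,i})=0\ \text{ for $i<p-1$.}
\end{equation}

For a polynomial $g(t)$, write $\langle g\rangle_v$ for the coefficient of $t^{p-1}$ in the remainder of $g$ modulo $t^p-v^{p-1}t$. Thus $\pi_*g(\bar z)=\langle g\rangle_{\bar f}$ for $g\in\Ch(Y)[t]$. The polynomials $w_0:=(t^p-v^{p-1}t)/(t-v)$ and $w_1:=w_0/t$ satisfy
\begin{equation}\label{weights}
\langle w_0g\rangle_v=g(v)\quad\text{and}\quad\langle w_1g\rangle_v=\frac{g(v)-g(0)}{v}.
\end{equation}

A \emph{tower} over $Y$ is a variety obtained by iterating the construction $\PP(f)$. A superscript $\circ$ indicates the open subset where none of the forms introduced so far vanishes. The following is a version of Rost's chain lemma \cite[Th.~0.1]{HW} over a base.

\begin{lem}\label{chain}
Let $f_1,\dots,f_n$ be forms on $Y$. There are a tower $\pi\colon Y'\to Y$, forms $f'_1,\dots,f'_n$ on $Y'$, and a homogeneous class $w'\in\Ch(Y')$ such that:
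\begin{enumerate}
\item\label{chain.sym} At each point of $Y'^\circ$ we have $\{f'_1,\dots,f'_n\}=\{f_1,\dots,f_n\}$. At each other point of $Y'$ lying over $Y^\circ$ we have $\{f_1,\dots,f_n\}=0$.
\item\label{chain.inv} $g(\bar f'_1,\dots,\bar f'_n)=g(\bar f_1,\dots,\bar f_n)$ for every $\SL_n(\Fp)$-invariant polynomial $g$.
\item\label{chain.deg} $\pi_*\bigl(w'A_n(\bar f'_1,\dots,\bar f'_n)\bigr)=1$ and $\pi_*\bigl(w'(\bar f'_1)^{p^n-p}\bigr)=\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{visible}, we may fix a word $P_1P_2\cdots P_h$ sending $A_n$ to a nonzero constant. We make one step for each letter, beginning with $P_1$. If the letter $P$ is $T$ or $\Delta_T$, where $T$ adds $u_j$ to $u_i$, we pass to $\PP(f_j)$ and replace $f_i$ with $f_iz$.

Such a step does not change the symbol where $z$ is nonzero. Where $z$ vanishes but the earlier forms do not, the entry $f_j$ is a $p$-th power. This proves \eqref{chain.sym}. If $g$ is invariant, then the effect on $g$ of adding $t$ to $u_i$ vanishes for $t\in\Fp u_j$, hence is divisible by $t^p-u_j^{p-1}t$. So \eqref{chain.inv} follows from \eqref{pbt}.

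Attach to the step the class $w_0(\bar z)$ if $P=T$ and $w_1(\bar z)$ if $P=\Delta_T$, with $v=\bar f_j$. By \eqref{weights}, multiplying by this class and pushing forward takes any polynomial $g$ in the classes of the new forms to the polynomial $Pg$ in the classes of the old ones. Therefore a scalar multiple $w'$ of the product of the attached classes satisfies the first equation in \eqref{chain.deg}. The second then follows from \eqref{An}, because the $\phi_l$ come from $Y$ by \eqref{chain.inv} and $\pi_*(w'(\bar f'_1)^{p^l-p})$ has negative codimension for $l<n$.
\end{proof}

We will only apply the lemma to tuples $(v,x_1,\dots,x_{n-1})$. We then write $R(v)$ for the tower and $(v',x'_1,\dots,x'_{n-1})$ for the new forms. The forms $x_i$ themselves are kept for later steps.

\subsection*{The varieties $Y$, $X$, and $V$}
Let $B$ be a smooth, projective, geometrically irreducible $K$-variety equipped with forms $x_1,\dots,x_{n-1}$ and $a_1,b_1,\dots,a_m,b_m$, and let $x\in K^\times$. (We take $B=\Spec K$ everywhere except in the proof of Lemma \ref{transpose}.) Fix a word $P_1P_2\cdots P_h$ sending $C_m$ to a nonzero constant. Start with the variety $B$ and the forms $c_j:=a_j$ and $d_j:=b_j$, and proceed as follows.

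\begin{enumerate}
\item[(i)] For each letter in turn, beginning with $P_1$, let $v$ be the form $d_i$, $c_i$, or $d_id_j$, according to the type of the elementary transvection. Pass to $R(v)$ and then to $\PP(v')$, with norm form $z$. Multiply by $z$ the form $c_i$, the form $d_i$, or both of the forms $c_i$ and $c_j$, respectively.
\item[(ii)] For $j=1,\dots,m$ in turn, pass to $R(d_j)$, and call the new forms $d'_j$ and $x'_{j,1},\dots,x'_{j,n-1}$.
\end{enumerate}
Let $Y$ be the resulting tower. Put
\[
X:=\PP(d'_1)\times_Y\dots\times_Y\PP(d'_m),
\]
with norm forms $z_1,\dots,z_m$. Let $V\to Y^\circ$ be the smooth variety of tuples $(y_1,\dots,y_m)$ with $y_j\in\cA(d'_j)$ of norm $x$.

Let $\sigma$ be the automorphism of $\cA(d'_j)$ that acts by $\zeta$ on the summand $\cL$. If $L\supseteq K$ contains an element $\xi$ with $\xi^p=x$, then the maps $y\mapsto\xi\,\sigma(y)/y$ give an isomorphism
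\begin{equation}\label{iso}
X^\circ_L\xrightarrow{\ \sim\ }V_L
\end{equation}
over $Y^\circ_L$, by Hilbert 90.

\begin{lem}\label{points}
The equations \eqref{rels} hold at every point of $V$, and the first of them holds at every point of $Y^\circ$. If $-1$ is a $p$-th power in $L$, then $\nu$ vanishes at every point of $X_L\setminus X^\circ_L$ lying over $B^\circ$.
\end{lem}

\begin{proof}
A step in (i) changes $\sum\{c_j,d_j\}$ by $\pm\{v,z\}$, and
\[
s\cdot\{v,z\}=\pm\{v',x'_1,\dots,x'_{n-1},z\}=0.
\]
This gives the first equation. On $V$ we have $\{x,d'_j\}=0$, and $s\cdot\{d_j\}$ is a multiple of $\{d'_j\}$, which gives the second.

If $-1$ is a $p$-th power, then symbols are alternating, and the equation $s\cdot\{v,z\}=0$ shows that the steps in (i) do not change $s\cdot\{c_1,d_1,\dots,c_m,d_m\}$. So at each stage this symbol equals $\nu$, and it is a multiple of $s\cdot\{v\}$ for $v=c_i$, $d_i$, or $d_id_j$. At a point outside $X^\circ_L$, consider the first norm form that vanishes. It occurs either in some $R(v)$ or on some $\PP(v')$, and in both cases $s\cdot\{v\}=0$ at that point by Lemma \ref{chain}\eqref{chain.sym}.
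\end{proof}

Given scalars $\e_1,\dots,\e_m\in\Fp^\times$, define
\begin{equation}\label{ei}
e_i:=\sum_{j=1}^m\e_j\,M_i(\bar z_j,\bar x'_{j,1},\dots,\bar x'_{j,n-1},\bar c_j)\quad\in\Ch^{n_i}(X)
\end{equation}
for $1\le i\le m$.

\begin{prop}\label{number}
Suppose $B=\Spec K$. There is a class $w\in\Ch^{\dim X-N}(Y)$ such that
\[
\deg\Bigl(w\prod_{i=1}^m(e_i+y_i)^{p-1}\Bigr)\ne0
\]
for every choice of the $\e_j$, every extension $L/K$, and all $y_i\in\Ch^{n_i}(Y_L)$.
\end{prop}

\begin{proof}
By \eqref{pbt}, $\bar z_j^{\,p^l}=\bar z_j(\bar d'_j)^{p^l-1}$ for all $l$. Therefore $e_i=\sum_j\e_jE_{ij}\bar z_j$, where $E_{ij}\in\Ch(Y)$ is the value of $M_i/u_1=(M/u_1)R_i$ at $(\bar d'_j,\bar x'_{j,1},\dots,\bar x'_{j,n-1},\bar c_j)$. The classes $\bar x_1,\dots,\bar x_{n-1}$ are zero, so Lemma \ref{chain}\eqref{chain.inv} and \eqref{Ri} give
\[
E_{ij}=(M/u_1)(\bar d'_j,\bar x'_{j,1},\dots,\bar x'_{j,n-1})\cdot\bigl(\bar c_j^{\,p^i}-\bar c_j\bar d_j^{\,p^i-1}\bigr)^q.
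\]
The product $\prod(e_i+y_i)^{p-1}$ has degree at most $m(p-1)$ in the $\bar z_j$. Its pushforward to $Y_L$ is therefore the coefficient of $\prod\bar z_j^{\,p-1}$, which does not involve the $y_i$. In characteristic $p$, the group $\GL_m$ acts by $\det^{p-1}$ on the one-dimensional top degree part of the polynomial ring in $m$ variables modulo their $p$-th powers. So the coefficient is
\[
\det(E_{ij})^{p-1}=C_m(\bar c,\bar d)^q\prod_jA_n(\bar d'_j,\bar x'_{j,1},\dots,\bar x'_{j,n-1}).
\]
Multiplying by the classes $w'$ of the towers in (ii) and pushing forward along those towers leaves $C_m(\bar c,\bar d)^q$.

Now let $\pi$ be the projection for one step in (i), from $\PP(v')$ to the base of $R(v)$. As $t^p-u_1^{p-1}t$ divides $\Phi(t)$, Lemma \ref{chain}\eqref{chain.inv} and \eqref{Ri} give $(\bar z^{\,p}-\bar v^{\,p-1}\bar z)^q=0$. Also $\bar z^{\,p^n-1}=\bar z^{\,p-1}(\bar v')^{p^n-p}$, so $\pi_*(w'\bar z^{\,l})$ is $\pm1$ for $l=p^n-1$ and is zero for smaller $l$. Hence
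\[
\pi_*\bigl(w'\bar z^{\,q-1}g(\bar z)^q\bigr)=\pm\bigl(\langle g\rangle_{\bar v}\bigr)^q
\]
for every polynomial $g$ with coefficients in the Chow ring of the base. Attach to the step the class $w'\bar z^{\,q-1}w_0(\bar z)^q$ or $w'\bar z^{\,q-1}w_1(\bar z)^q$, according as its letter $P$ is $T$ or $\Delta_T$. By \eqref{weights}, multiplying by this class and pushing forward takes $g(\bar c,\bar d)^q$ for the new forms to $\pm(Pg)(\bar c,\bar d)^q$ for the old ones. Taking $w$ to be the product of all the classes used, the degree in question is $\pm(P_1\cdots P_hC_m)^q\ne0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{split} in the nondegenerate case}\label{nondeg.sec}

In this section $B=\Spec K$. For an extension $F/K$, let $L$ be the field obtained from $F$ by adjoining a $p$-th root $\xi$ of $x$ and, if $p=2$, a square root of $-1$. We say that $F$ is \emph{nondegenerate} if $\nu_L\ne0$. In that case $\nu$ remains nonzero over prime-to-$p$ extensions of $L$. By Lemma \ref{points} and \eqref{iso}, the degree map on $\Ch_0(X_L)$ then factors through $\Ch_0(V_L)$.

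We recall some facts about the motivic cohomology $H^{a,b}$ of a smooth irreducible variety $U$, with coefficients in $\Z/p$. Let $\tau\in H^{0,1}$ be the class given by $\zeta$.
\begin{enumerate}
\item[(a)] $H^{2b,b}(U)=\Ch^b(U)$ and $H^{2b+1,b}(U)=0$.
\item[(b)] $H^{a,b}(U)=H^a_\et(U,\mu_p^{\otimes b})$ for $a\le b$, and the cone of $\tau\colon\Z/p(b-1)\to\Z/p(b)$ is $\cH^b[-b]$, where $\cH^b$ is the Zariski sheaf associated with $H^b_\et(-,\mu_p^{\otimes b})$ \cite[\S6]{V:BK}. A section of $\cH^b$ over $U$ is determined by its value at the generic point \cite{BO}.
\item[(c)] There are stable operations $Q_l$ of bidegree $(2p^l-1,p^l-1)$ for $l\ge0$, which are graded derivations if $-1$ is a $p$-th power in the base field. A nowhere vanishing form $f$ has a class $[f]\in H^{1,1}(U)=H^1_\et(U,\mu_p)$. We have $Q_l\bar f=0$ and $Q_l[f]=\pm\bar f^{\,p^l}$, with a sign independent of $f$. See \cite{V:RPO}, and \cite{HKO} for general base fields.
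\end{enumerate}
For a morphism $\pi\colon U'\to U$, we write $H^{a,b}(\pi)$ for the reduced cohomology of its cone, and similarly for other theories. It is a module over $H^{*,*}(U)$, and there is a long exact sequence
\[
\cdots\to H^{a-1,b}(U)\to H^{a-1,b}(U')\xrightarrow{\ \partial\ }H^{a,b}(\pi)\to H^{a,b}(U)\to H^{a,b}(U')\to\cdots.
\]
Up to sign, $\partial$ is $H^{*,*}(U)$-linear and commutes with the $Q_l$.

\begin{prop}\label{descent}
Suppose $F$ is nondegenerate and $\alpha_F=0$. For a suitable choice of the $\e_j$, there are classes $\tilde e_i\in\Ch^{n_i}(V_F)$ and $y_i\in\Ch^{n_i}(Y_L)$ such that $(\tilde e_i)_L$ is the restriction of $e_i+y_i$ to $V_L$.
\end{prop}

\begin{proof}
Put $U:=Y^\circ_F$ and let $\pi\colon V_F\to U$ be the projection. It is the fiber product of the maps $\pi_j\colon V_j\to U$, where $V_j$ consists of the elements of norm $x$ in $\cA(d'_j)$. As $Y$ is rational, $\nu$ is nonzero over $L(Y)$, so $d'_j$ is not a $p$-th power in $L(Y)$.

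We claim that there is a class $\beta_j\in H^{2,2}(\pi_j)$ that maps to $[x][d'_j]\in H^{2,2}(U)$ and satisfies
\begin{equation}\label{beta}
(\beta_j)_L=\e_j\,\partial(\tau[z_j])\quad\text{for some $\e_j\in\Fp^\times$.}
\end{equation}
By (b) and the five lemma, we may work in \'etale cohomology. Let $\rho\colon\cA(d'_j)^\times\to U\times\Gm$ be given by the projection and the norm, so that $\pi_j$ is the restriction of $\rho$ over $U\times\{x\}$. This is a torsor under the norm one torus of $\cA(d'_j)$. Therefore $H^2_\et(\rho,\mu_p^{\otimes2})$ is the group of global sections of $\mathcal{F}:=R^1\rho_*\mu_p^{\otimes2}$, a locally constant sheaf whose formation commutes with base change. Write $t$ for the coordinate on $\Gm$. On the source of $\rho$, it is the norm of a unit from the cover that trivializes $[d'_j]$, so $\rho^*([t][d'_j])=0$ by the projection formula. Thus $[t][d'_j]$ lifts to a section of $\mathcal{F}$. As $[t][d'_j]\ne0$, that section is nonzero, hence nonzero in every stalk. Let $\beta_j$ be its restriction to $U\times\{x\}$.

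The stalk of $\mathcal{F}$ is the character group of the torus mod $p$, namely $\Fp[\sigma]/(\sigma-1)^{p-1}$. The monodromy over $U_L$ acts through all of $\langle\sigma\rangle$, so the group of sections over $U_L$ has order $p$. The section $\partial(\tau[z_j])$ is nonzero, because on a geometric fiber $z_j$ is the product of the $p$ coordinates of $\PP^{p-1}$. This proves \eqref{beta}.

\smallskip

Put $r:=n+2$ and
\[
\Omega:=\sum_j\beta_j\,[x'_{j,1}]\cdots[x'_{j,n-1}][c_j]\quad\in H^{r,r}(\pi).
\]
By Lemmas \ref{chain}\eqref{chain.sym} and \ref{points}, the image of $\Omega$ in $H^r(F(Y))$ is $\pm\alpha$, which is zero. The cohomology of the cone of $\pi$ with coefficients in $\cH^r[-r]$ vanishes in degrees less than $r$, and in degree $r$ it is a subgroup of $H^0(U,\cH^r)\subseteq H^r(F(Y))$. So by (b) the sequence
\[
0\to H^{r,r-1}(\pi)\xrightarrow{\ \tau\ }H^{r,r}(\pi)\to H^r(F(Y))
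\]
is exact, and $\Omega=\tau\eta$ for some $\eta\in H^{r,r-1}(\pi)$. The same sequence is exact over $L$, so \eqref{beta} gives
\[
\eta_L=\pm\,\partial\Bigl(\sum_j\e_j\,[z_j][x'_{j,1}]\cdots[x'_{j,n-1}][c_j]\Bigr).
\]
The class $Q_0Q_1\cdots Q_{n-1}Q_{n-1+i}(\eta)$ lies in $H^{2n_i+1,n_i}(\pi)$. By (a), it equals $\partial\tilde e_i$ for some $\tilde e_i\in\Ch^{n_i}(V_F)$. By (c), applying these $n+1$ derivations to a product of $n+1$ classes $[f]$ gives the determinant $M_i$ of the classes $\bar f$, up to a fixed sign. After adjusting the sign of $\tilde e_i$, we therefore have $\partial(\tilde e_i)_L=\partial e_i$. So $(\tilde e_i)_L-e_i$ comes from $\Ch^{n_i}(U_L)$, and hence from $\Ch^{n_i}(Y_L)$.
\end{proof}

\begin{cor}\label{nondeg}
Suppose $F$ is nondegenerate and $\alpha_F=0$. There is a closed $K$-subvariety of $V$ of dimension $N$ that has a point over a prime-to-$p$ extension of $F$. In particular, the conclusion of Theorem \ref{split} holds for $F$.
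\end{cor}

\begin{proof}
The pullback of $w$ to $V$ is represented by a cycle of dimension $N$ defined over $K$; let $Z$ be its support. The class $w\prod\tilde e_i^{\,p-1}\in\Ch_0(V_F)$ is represented by a zero-cycle supported on $Z_F$. Its degree mod $p$ can be calculated on $X_L$, and it is nonzero by Propositions \ref{descent} and \ref{number}. So $Z_F$ has a closed point whose residue field $F'$ is a prime-to-$p$ extension of $F$. Let $E\subseteq F'$ be the residue field of the image of this point in $Z$. Then $\trdeg_KE\le N$, and \eqref{rels} holds over $E$ by Lemma \ref{points}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{split} in general}\label{general.sec}

We show that every splitting field is a specialization of a nondegenerate one. Put $r:=n+2m$ and write $y_1,\dots,y_r$ for the elements $x_i,a_j,b_j$ of $K^\times$.

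\begin{lem}\label{deform}
Suppose $F$ is infinite and $\alpha_F=0$. There are an extension $\tilde F/F$, a valuation on $\tilde F$ that is trivial on $F$ and has residue field $F$, and units $\tilde y_i$ with residues $y_i$, such that:
\begin{enumerate}
\item the residue field of $\tilde K:=K(\tilde y_1,\dots,\tilde y_r)$ is $K$; and
\item with the $\tilde y_i$ in place of the $y_i$, the class $\alpha$ vanishes over $\tilde F$ and $\tilde F$ is nondegenerate.
\end{enumerate}
\end{lem}

\begin{proof}
The $y_i$ define a homomorphism from the absolute Galois group of $F$ to $G:=\mu_p^r$. The class $\alpha_F$ is the pullback of the class $\alpha_G\in H^{n+2}(G,\Z/p)$ obtained by substituting the coordinate characters into \eqref{alpha}. As $\alpha_F=0$, the homomorphism factors through a finite group $\Gamma$ on which $\alpha_G$ vanishes. The class $\alpha_G$ also vanishes on the subgroup $G_0\subset G$ where the coordinate corresponding to $x$ is trivial. Hence it vanishes on the free product $\Gamma*G_0$. That group is finitely generated and virtually free, so it has the same cohomology mod $p$ as its profinite completion \cite[I.2.6, Exercises]{Serre}. Therefore $\Gamma*G_0\to G$ factors through a finite group $\Gamma'$ on which $\alpha_G$ vanishes.

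Let $W$ be the quotient by $\Gamma'$ of the free locus in a faithful representation over $F$. It is smooth and geometrically irreducible, and every $\Gamma'$-torsor over an infinite extension of $F$ is the fiber over some point of $W$. In particular, the torsor defined by the Galois group of $F$ and $\Gamma\to\Gamma'$ is the fiber over some $o\in W(F)$. Near $o$, the induced $G$-torsor is obtained by extracting $p$-th roots of units $g_i\in\cO_{W,o}$, which we scale so that $g_i(o)=y_i$. With the $g_i$ in place of the $y_i$, the class $\alpha$ vanishes over $F(W)$.

Let $W'\to W_{\bar F}$ be the $\mu_p$-torsor corresponding to the coordinate $x$. The generic $G_0$-torsor, over a field of rational functions in $r-1$ variables over $\bar F$, gives a point of $W'$ at which $\nu$ is the symbol formed from those variables. So $\nu$ is nonzero over the function field of a component of $W'$. Thus $F(W)$ is nondegenerate with respect to the $g_i$.

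Put $\tilde F:=F(W)(t_1,\dots,t_r)$ for indeterminates $t_i$, and $\tilde y_i:=g_i(1+t_i)^p$; then (2) holds. A regular system of parameters at $o$ gives a valuation on $F(W)$ that dominates $\cO_{W,o}$ and has residue field $F$. Its Gauss extension to $\tilde F$ has residue field $F(t_1,\dots,t_r)$. The residues $y_i(1+t_i)^p$ of the $\tilde y_i$ are algebraically independent over $F$, so the residue map embeds $\tilde K$ in $K(t_1,\dots,t_r)$. Composing with the lexicographic valuation on $F(t_1,\dots,t_r)$ centered at $t_1=\dots=t_r=0$ gives the desired valuation.
\end{proof}

We now prove Theorem \ref{split}. If $F$ is finite, then $H^{n+1}(F)=0$ and we take $E=F$ and $c_j=d_j=1$. Otherwise, apply Corollary \ref{nondeg} to the extension $\tilde F/\tilde K$ from Lemma \ref{deform}. We obtain a prime-to-$p$ extension $\tilde F'/\tilde F$ and a field $\tilde K\subseteq\tilde E\subseteq\tilde F'$ with $\trdeg_{\tilde K}\tilde E\le N$, over which the equations \eqref{rels} for the $\tilde y_i$ have a solution. Extend the valuation to $\tilde F'$ so that its residue field $F'$ is a prime-to-$p$ extension of $F$, and let $E\subseteq F'$ be the residue field of $\tilde E$. As $\tilde K$ has residue field $K$,
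\[
\trdeg_KE\le\trdeg_{\tilde K}\tilde E\le N.
\]
Specialization $H^*(\tilde E)\to H^*(E)$ sends $\{\tilde y_i\}$ to $\{y_i\}$, so it yields a solution of \eqref{rels} over $E$. This completes the proof of Theorem \ref{split}, and with it the upper bound in Theorem \ref{MT}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the lower bound in Theorem \ref{MT}}\label{lower.sec}

Let $K$ be generated over $k$ by the indeterminates $x_i,a_j,b_j$. Extending $K$ cannot increase $\cdim_p(\alpha)$, so we may assume that $k$ is algebraically closed. Form $X$ and $V$ over $\Spec K$, and put $L:=K(\xi)$ with $\xi^p=x$. Take all $\e_j=1$ in \eqref{ei} and set
\[
e:=\prod_ie_i^{p-1}\in\Ch^N(X).
\]
As $\nu_L\ne0$, there is a degree map on $\Ch_0(V_L\times V_L)$.

\begin{lem}\label{transpose}
For every $\gamma\in\Ch_N(V\times V)$, we have
\[
\deg\bigl((e\times1)\,\gamma_L\bigr)=\deg\bigl((1\times e)\,\gamma_L\bigr).
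\]
\end{lem}

\begin{proof}
We first spread $\gamma$ out over a base with a large Chow ring. Let $K_1$ be obtained from $k(x)$ by adjoining indeterminates $t_{hl}$ for $1\le h\le n-1+2m$ and $0\le l\le n_m$, and put $L_1:=K_1(\xi)$. Let $B$ be the product of $n-1+2m$ copies of $\PP^{n_m}$ over $K_1$. On the tautological bundle of the $h$-th copy, with coordinates $y_{hl}$, we have the form $f_h:=\sum_lt_{hl}y_{hl}^p$. Take these as the forms $x_1,\dots,x_{n-1},a_j,b_j$ in \S\ref{tower.sec}, and write $Y_B$, $X_B$, $V_B$ for the resulting varieties. In degrees at most $n_m$, the ring $\Ch(B)=\Ch(B_{L_1})$ agrees with the polynomial ring on the $\bar x_h$, $\bar a_j$, $\bar b_j$. The functions $f_h/y_{h0}^p$ are algebraically independent over $k(x)$, so they define an embedding of $K$ in $K_1(B)$. The generic fibers of $X_B$ and $V_B$ are obtained from $X$ and $V$ by this extension of scalars.

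Consider a point of $B$ over a prime-to-$p$ extension of $L_1$. Extend the lexicographic valuation in the $t_{hl}$ to that field with ramification index prime to $p$. The values of the $t_{hl}$ remain linearly independent mod $p$. So the nonzero terms of $f_h$ have distinct values, $f_h$ does not vanish, and its value is congruent mod $p$ to that of some $t_{hl}$. Hence $\nu\ne0$ at every such point, and consequently also at the generic point of $B_{L_1}$. Put
\[
\mathbf{X}:=X_B\times_BX_B\quad\text{and}\quad\mathbf{V}:=V_B\times_BV_B.
\]
By Lemma \ref{points}, the degree map on $\Ch_0(\mathbf{X}_{L_1})$ factors through $\Ch_0(\mathbf{V}_{L_1})$, and likewise for the generic fibers over $B_{L_1}$.

Choose $\gamma_1\in\Ch_{N+\dim B}(\mathbf{V})$ that restricts to $\gamma$ on the generic fiber, and extend $(\gamma_1)_{L_1}$ to a class $\gamma_2$ on $\mathbf{X}_{L_1}$. For a polynomial $g$ over $\Ch(B)$ in variables $S_1,\dots,S_m,S'_1,\dots,S'_m$, define $\la(g)\in\Ch(B)$ by substituting $S_i=e_i\times1$ and $S'_i=1\times e_i$, multiplying by $\gamma_2$, and pushing forward to $B_{L_1}$. If $S_i$ and $S'_i$ are given degree $n_i$, then $\la$ is $\Ch(B)$-linear and lowers degrees by $N$. Its values in $\Ch^0(B)$ can be calculated on the generic fiber, so our task is to prove that
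\begin{equation}\label{goal}
\la\Bigl(\prod_iS_i^{p-1}\Bigr)=\la\Bigl(\prod_i(S'_i)^{p-1}\Bigr).
\end{equation}

\smallskip

We next calculate the action of the Galois group of $L_1/K_1$ on the $e_i$. Replacing $\xi$ with $\zeta\xi$ changes \eqref{iso} by the automorphism of $X_B^\circ$ that multiplies each line in $\cA(d'_j)$ by the summand $\cL$. Therefore a suitable generator of the Galois group acts on $\Ch((V_B)_{L_1})$ by fixing the classes of the forms on $Y_B$ and sending $\bar z_j$ to $\bar z_j+\bar d'_j$ for all $j$. By Lemma \ref{chain}\eqref{chain.inv}, it adds to $e_i$ the class
\[
\sum_jM_i(\bar d_j,\bar x_1,\dots,\bar x_{n-1},\bar c_j).
\]
A step in (i) changes this sum by
\[
\pm M_i(\bar v,\bar x_1,\dots,\bar x_{n-1},\bar z)=\pm M_i(\bar v',\bar x'_1,\dots,\bar x'_{n-1},\bar z),
\]
which is zero by \eqref{pbt} because $t^p-u_1^{p-1}t$ divides $M_i$. So the sum equals
\[
\theta_i:=\sum_jM_i(\bar b_j,\bar x_1,\dots,\bar x_{n-1},\bar a_j)\quad\in\Ch^{n_i}(B).
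\]
The class $\la(g)$ is determined by the degrees of the classes $\la(ug)$ for $u\in\Ch(B)$, and these are degrees of zero-cycles on $\mathbf{V}_{L_1}$. The Galois group preserves such degrees and fixes $(\gamma_1)_{L_1}$. We conclude that
\begin{equation}\label{invariance}
\la\bigl(g(S+\theta,S'+\theta)\bigr)=\la\bigl(g(S,S')\bigr).
\end{equation}

\smallskip

Put $D_l:=\partial/\partial S_l+\partial/\partial S'_l$. Let $g\in\Fp[S,S']$ be homogeneous of degree $N+n_i$. Then \eqref{invariance} is an identity of polynomials of degree $n_i$. Each $\theta_l$ lies in the ideal $\mathfrak{b}:=(\bar b_1,\dots,\bar b_m)$, so Taylor expansion gives
\[
\sum_l\theta_l\,\la(D_lg)\in\mathfrak{b}^2.
\]
Modulo $\mathfrak{b}^2$ we have $\theta_l\equiv\sum_j\bar b_j\,\mu_l(\bar a_j)$, where $\mu_l(t)$ is a polynomial over $\Fp[\bar x_1,\dots,\bar x_{n-1}]$ of degree $p^{n-1+l}$, with leading coefficient $M(\bar x_1,\dots,\bar x_{n-1})^p$. (That coefficient is 1 if $n=1$.) The $\mu_l$ have distinct degrees, so the matrix $(\mu_l(\bar a_j))$ over the polynomial ring has nonzero determinant. It follows that $\la(D_lg)\in\mathfrak{b}$ for all $l$. As $\la(D_ig)$ has degree zero, it is zero.

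Finally, use the variables $S'_i$ and $S_i-S'_i$, in terms of which $D_i$ is the partial derivative with respect to $S'_i$. The difference $\prod S_i^{p-1}-\prod(S'_i)^{p-1}$ is a linear combination of monomials of degree $N$, in each of which some $S'_i$ has exponent less than $p-1$. Such a monomial is $D_ig$ for some $g$ of degree $N+n_i$, and \eqref{goal} follows.
\end{proof}

The field $F:=K(V)$ splits $\alpha$ by Lemma \ref{points}. For the sake of contradiction, suppose there are a prime-to-$p$ extension $F'/F$ and a field $K\subseteq E\subseteq F'$ with $\alpha_E=0$ and $\trdeg_KE<N$. By \eqref{iso}, $F(\xi)$ is purely transcendental over $L$. So $\nu$ is nonzero over $F'(\xi)$, and $E$ is nondegenerate. By Corollary \ref{nondeg}, $V$ has a point over a prime-to-$p$ extension $E'$ of $E$. Some residue field $F''$ of $F'\otimes_EE'$ is a prime-to-$p$ extension of $F$. The generic point of $V$ and the $E'$-point together give an $F''$-point of $V\times V$; let $\Gamma$ be the closure of its image. The first projection $\Gamma\to V$ is generically finite of degree $\delta$ prime to $p$, and the image of the second has dimension less than $N$.

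Apply Lemma \ref{transpose} to $\gamma:=(w\times1)[\Gamma]$, calculating both sides with the closure $\overline{\Gamma}$ of $\Gamma_L$ in $X_L\times X_L$. The left side is $\delta\deg(we)$, which is nonzero by Proposition \ref{number}. The right side is zero, because $e$ is a polynomial of degree $N$ in divisor classes and the second projection of $\overline{\Gamma}$ has dimension less than $N$. This contradiction completes the proof of Theorem \ref{MT}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollary \ref{kernel}}

Suppose $\{x\}\cdot[A]=0$. Theorem \ref{split} with $n=1$ and $K=F$ gives symbol algebras $D_j=(c_j,d_j)$ over a prime-to-$p$ extension $F'$ such that $A_{F'}$ is Brauer equivalent to $D_1\otimes\dots\otimes D_m$ and $\{x,d_j\}=0$ for all $j$. The two algebras have the same degree, so they are isomorphic. The element $x$ is a norm from the maximal \'etale subalgebra $F'[d_j^{1/p}]$ of $D_j$, hence is a reduced norm from $D_j$.

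Conversely, if $x$ is a reduced norm from each $D_j$, then $\{x\}\cdot[D_j]=0$ for all $j$ by the projection formula. Thus $\{x\}\cdot[A]$ vanishes over $F'$, and therefore over $F$. \qed

\begin{thebibliography}{KLST95}

\bibitem[BO74]{BO}
S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem[BR05]{BR}
G.~Berhuy and Z.~Reichstein, \emph{On the notion of canonical dimension for algebraic groups}, Adv. Math. \textbf{198} (2005), 128--171.

\bibitem[BRV10]{BRV}
P.~Brosnan, Z.~Reichstein, and A.~Vistoli, \emph{Essential dimension, spinor groups, and quadratic forms}, Ann. of Math. (2) \textbf{171} (2010), 533--544.

\bibitem[Dem73]{Dem}
M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[Dic11]{Dickson}
L.~E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

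\bibitem[HK{\O}17]{HKO}
M.~Hoyois, S.~Kelly, and P.~A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. \textbf{19} (2017), 3813--3849.

\bibitem[HW09]{HW}
C.~Haesemeyer and C.~Weibel, \emph{Norm varieties and the chain lemma (after Markus Rost)}, Algebraic topology, Abel Symp., vol.~4, Springer, 2009, pp.~95--130; arXiv:0806.3421.

\bibitem[HW19]{HW:Rost}
Y.~Hu and Z.~Wu, \emph{On the Rost divisibility of henselian discrete valuation fields of cohomological dimension 3}, arXiv:1904.03635.

\bibitem[Kar00]{K:inv}
N.~Karpenko, \emph{On anisotropy of orthogonal involutions}, J. Ramanujan Math. Soc. \textbf{15} (2000), 1--22.

\bibitem[Kar10]{K:ICM}
N.~Karpenko, \emph{Canonical dimension}, Proceedings of the International Congress of Mathematicians (Hyderabad, 2010), vol.~II, pp.~146--161.

\bibitem[KLST95]{KLST}
M.-A. Knus, T.~Y. Lam, D.~B. Shapiro, and J.-P. Tignol, \emph{Discriminants of involutions on biquaternion algebras}, Proc. Sympos. Pure Math., vol.~58.2, Amer. Math. Soc., 1995, pp.~279--303.

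\bibitem[KM06]{KM:cd}
N.~Karpenko and A.~Merkurjev, \emph{Canonical $p$-dimension of algebraic groups}, Adv. Math. \textbf{205} (2006), 410--433.

\bibitem[KM08]{KM:ed}
N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem[KM13]{KM:norm}
N.~Karpenko and A.~Merkurjev, \emph{On standard norm varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 175--214.

\bibitem[KP85]{KP}
V.~Kac and D.~Peterson, \emph{Generalized invariants of groups generated by reflections}, Geometry today (Rome, 1984), Progr. Math., vol.~60, Birkh\"auser, 1985, pp.~231--249.

\bibitem[Kra16]{Krashen}
D.~Krashen, \emph{Period and index, symbol lengths, and generic splittings in Galois cohomology}, Bull. Lond. Math. Soc. \textbf{48} (2016), 985--1000; arXiv:1305.5217.

\bibitem[Mer95]{M:SB}
A.~Merkurjev, \emph{Certain $K$-cohomology groups of Severi--Brauer varieties}, Proc. Sympos. Pure Math., vol.~58.2, Amer. Math. Soc., 1995, pp.~319--331.

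\bibitem[MS82]{MS}
A.~Merkurjev and A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem[Ros06]{Rost}
M.~Rost, \emph{On the basic correspondence of a splitting variety}, preprint, 2006.

\bibitem[Ser02]{Serre}
J-P. Serre, \emph{Galois cohomology}, Springer, 2002.

\bibitem[SJ06]{SJ}
A.~Suslin and S.~Joukhovitski, \emph{Norm varieties}, J. Pure Appl. Algebra \textbf{206} (2006), 245--276.

\bibitem[Sus85]{Suslin}
A.~Suslin, \emph{Algebraic $K$-theory and the norm-residue homomorphism}, J. Soviet Math. \textbf{30} (1985), 2556--2611.

\bibitem[Voe03]{V:RPO}
V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

\bibitem[Voe11]{V:BK}
V.~Voevodsky, \emph{On motivic cohomology with $\mathbf{Z}/l$-coefficients}, Ann. of Math. (2) \textbf{174} (2011), 401--438.

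\bibitem[Zai07]{Z}
K.~Zainoulline, \emph{Canonical $p$-dimensions of algebraic groups and degrees of basic polynomial invariants}, Bull. Lond. Math. Soc. \textbf{39} (2007), 301--304.

\end{thebibliography}

\end{document}
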